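# Serre depth over arbitrary Noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a quotient of a Gorenstein local ring, a module is equidimensional and satisfies $(S_r)$ if and only if its $r$-th Serre depth equals its dimension (Schenzel, Ficarra). We give a version with no hypothesis on the ring, by showing that every module has a parameter ideal whose associated graded module has the same Serre depths. We also find the optimal hypothesis for the original statement. It holds at all levels $s\le r$, over all local algebras essentially of finite type over $R$, if and only if $R$ is universally catenary with $(S_r)$ formal fibres. Necessity rests on a construction of $(S_r)$ blow-up charts when the formal fibres are only $(S_{r-1})$. We also deduce Ficarra's conjecture on powers of ideals.

## 1. Introduction

Rings are commutative and Noetherian. Modules are finitely generated, except for local cohomology modules, their duals, and evident localizations.

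Let $(R,\mathfrak m)$ be local and $M\neq0$. The Matlis dual $K^j(M)$ of $H^j_{\mathfrak m}(M)$ is a finite $\widehat R$-module, and its support can be taken over $\widehat R$ or over $R$. For $r\ge1$ put
$$\delta_r(M)=\min\{j:\dim_{\widehat R}K^j(M)\ge j-r+1\},\qquad \delta'_r(M)=\min\{j:\dim_RK^j(M)\ge j-r+1\}.$$
Extending the polynomial ring case [MT], Ficarra [F] defines the $r$-th *Serre depth* as $\delta'_r$ and identifies it with $\delta_r$ [F, Theorem C]. The two agree over quotients of Cohen–Macaulay rings, but not in general (Example 7.1). We use the name Serre depth for the completion-invariant number $\delta_r$, and treat $\delta'_r$ in Theorem 4.

### Previous results

The main theorem of [F] concerns the equivalence
$$M\text{ is equidimensional and satisfies }(S_r)\iff \delta_r(M)=\dim M.\tag{$E_r$}$$
It states that "$\Leftarrow$" always holds, and that "$\Rightarrow$" holds if $R$ is a quotient of a Gorenstein ring. That case goes back to Schenzel [S, Lemma 3.2.1], and the same hypothesis is used in the later paper [Cai].

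The work of Brodmann–Sharp [BS] and Cuong–Nhan–Nga [CNN] on pseudo-supports yields $(E_r)$ for universally catenary local rings with Cohen–Macaulay formal fibres. By Kawasaki [Ka], these are the quotients of Cohen–Macaulay local rings. For the relation between this class and annihilators of local cohomology, see [CC, DJ, Ch].

### New results

The first theorem has no hypothesis on the ring. In it, graded modules are understood to be localized at the homogeneous maximal ideal.

**Theorem 1.** *Let $R$ be any local ring and $M\ne0$.*

1. *If $\mathfrak a\subseteq\mathfrak m$ and $M/\mathfrak aM$ has finite length, then $\delta_r(\operatorname{gr}_{\mathfrak a}M)\le\delta_r(M)$ for all $r$. There is a parameter ideal $\mathfrak q$ of $M$ such that*
$$\delta_r(\operatorname{gr}_{\mathfrak q}M)=\delta_r(M)\quad\text{for all }r\ge1.$$
2. *For each $r$ the following are equivalent.*
   - *(a) $\delta_r(M)=\dim M$.*
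   - *(b) $\operatorname{gr}_{\mathfrak q}M$ is equidimensional and $(S_r)$ for some parameter ideal $\mathfrak q$ of $M$.*
   - *(c) $M$ is equidimensional and $(S_r)$, the ring $R/\operatorname{Ann}M$ is universally catenary, and the formal fibre over each $P\in\operatorname{Supp}M$ with $\dim M_P<r$ satisfies $(S_{r-\dim M_P})$.*

Say that a ring $R$, not necessarily local, satisfies $(U_r)$ if it is universally catenary and the formal fibres of all its local rings are $(S_r)$. Over a local ring put
$$\sigma_r(M)=\min\{\operatorname{depth}M_P+\dim R/P:\ P\in\operatorname{Supp}M,\ \operatorname{depth}M_P<r\}.$$

**Theorem 2.** *For a ring $R$ and $r\ge1$ the following are equivalent.*

- *(i) $R$ satisfies $(U_r)$.*
- *(ii) $\delta_s(M)=\sigma_s(M)$ for all $s\le r$ and all nonzero modules $M$ over local rings essentially of finite type over $R$.*
- *(iii) $(E_s)$ holds for all such $s$ and $M$.*
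- *(iv) For $s\le r$, every $(S_s)$ local domain $B$ that is essentially of finite type over $R$ and birational to some $R/P$ has $\delta_s(B)=\dim B$.*

The classes $(U_r)$ decrease strictly with $r$, and each strictly contains the quotients of Cohen–Macaulay rings (Example 7.1).

Condition (c) of Theorem 1 and the sufficiency of $(U_r)$ are short consequences of Grothendieck's flat base change formulas. The substance lies in Theorem 1(1) and in the necessity of $(U_r)$. For necessity one must construct $(S_r)$ rings that retain a given bad point of a formal fibre. The Macaulayfication theorems [Ka, Če] do not apply, since they require Cohen–Macaulay formal fibres. We prove the following substitute.

**Theorem 3.** *Let $r\ge2$, and let $(D,\mathfrak m)$ be a universally catenary local domain with $(S_{r-1})$ formal fibres. Let $Q_0\subset\widehat D$ be a prime of positive height with $Q_0\cap D=0$. Then the blow-up of some $\mathfrak m$-primary ideal has a local ring $B$, dominating $D$, such that:*

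1. *$B$ satisfies $(S_r)$;*
2. *there is a flat local map $\widehat D_{Q_0}\to\widehat B_{Q'}$ for some prime $Q'$ with $Q'\cap B=0$.*

For the other convention the optimal hypothesis is different. Write $(E'_r)$ for $(E_r)$ with $\delta'_r$ in place of $\delta_r$.

**Theorem 4.**

1. *A local ring is a quotient of a Cohen–Macaulay local ring if and only if $(E'_1)$ holds for all its modules. In that case $(E'_r)$ holds for all $r$.*
2. *Let $r\ge2$ and let $R$ satisfy $(U_{r-1})$. Then $(E'_r)$, for this single $r$, holds over all local rings essentially of finite type over $R$ if and only if all local rings of $R$ have Cohen–Macaulay formal fibres.*

Part (1) is essentially a restatement of the known results cited above. Part (2) uses Theorem 3.

Finally, our formulas and a theorem of Kimura [Ki] settle [F, Conjecture G], which is proved in [F] for monomial ideals and some other special cases.

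**Corollary 5.** *Let $R$ be local, $I\subseteq\mathfrak m$ and $M\neq0$. There is $k_0$ such that, for every $r$, both $\delta_r(M/I^kM)$ and $\delta'_r(M/I^kM)$ are constant for $k\ge k_0$. The same holds for homogeneous $I$ and $M$ over a standard graded algebra over a field.*

## 2. Preliminaries and formulas

We use the following standard results.

**(F1)** Let $R\to S$ be flat and local with closed fibre $\Phi$. Then $\operatorname{depth}(M\otimes S)=\operatorname{depth}M+\operatorname{depth}\Phi$, and likewise for dimension. Hence $(S_r)$ descends along faithfully flat maps, and ascends along flat maps with $(S_r)$ fibres [EGA, §§6.1–6.4].

**(F2)** (Ratliff) A local ring $R$ is universally catenary if and only if $\widehat R/P\widehat R$ is equidimensional for all primes $P$. The ring $\widehat R$ is equidimensional if and only if $R$ is equidimensional and universally catenary [Mat, §31].

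**(F3)** Property $(U_r)$ passes to algebras essentially of finite type [EGA, 7.3.8, 7.4.4]. Quotients of Cohen–Macaulay rings satisfy every $(U_r)$. Conversely, a universally catenary local ring with Cohen–Macaulay formal fibres is a quotient of a Cohen–Macaulay local ring [Ka, Corollary 1.2].

**(F4)** Over a Gorenstein local ring, a module $X$ with $\operatorname{depth}X_{\mathfrak p}\ge\min\{k,\operatorname{ht}\mathfrak p\}$ for all $\mathfrak p$ is a $k$-th syzygy [AB]. Here $\operatorname{depth}0=\infty$, and resolutions need not be minimal.

**(F5)** Over a Gorenstein local ring, every module $N$ fits in an exact sequence $0\to Y\to C\to N\to0$ with $C$ maximal Cohen–Macaulay (MCM) and $Y$ of finite injective dimension [ABu].

By Cohen's theorem, every complete local ring is a quotient of a complete Gorenstein local ring of the same dimension.

For $Q\in\operatorname{Supp}\widehat M$ put $j(Q)=\operatorname{depth}\widehat M_Q+\dim\widehat R/Q$.

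**Lemma 2.1.** *Let $R$ be local and $M\ne0$.*

1. *We have $\delta_r(M)=\sigma_r(\widehat M)$ and*
$$\delta'_r(M)=\min\{j(Q):\ j(Q)-\dim R/(Q\cap R)<r\}.$$
*Moreover $\operatorname{depth}M\le\delta'_r(M)\le\delta_r(M)\le\sigma_r(M)\le\dim M$.*
2. *If $R$ is catenary, then $\sigma_r(M)=\dim M$ if and only if $M$ is equidimensional and $(S_r)$. Hence, for any $R$, we have $\delta_r(M)=\dim M$ if and only if $\widehat M$ is equidimensional and $(S_r)$.*
3. *If $R$ is universally catenary with $(S_r)$ formal fibres, then $\delta_r(M)=\sigma_r(M)$. If these fibres are Cohen–Macaulay, then also $\delta'_r(M)=\sigma_r(M)$.*

*Proof.* (1) Write $\widehat R$ as a quotient of a complete Gorenstein local ring $A$ of dimension $n$. Then $K^j(M)=\operatorname{Ext}_A^{n-j}(\widehat M,A)$. By local duality over $A_Q$, the least $j$ with $K^j(M)_Q\ne0$ is $j(Q)$.

The dimensions of $K^j(M)$ over $\widehat R$ and over $R$ are the maxima of $\dim\widehat R/Q$ and of $\dim R/(Q\cap R)$, taken over $Q\in\operatorname{Supp}_{\widehat R}K^j(M)$. This gives both formulas and the first two inequalities.

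Given $P\in\operatorname{Supp}M$, choose $Q$ minimal over $P\widehat R$ with $\dim\widehat R/Q=\dim R/P$. Then $\operatorname{depth}\widehat M_Q=\operatorname{depth}M_P$, so $\sigma_r(\widehat M)\le\sigma_r(M)$. Finally, $\sigma_r(M)\le\dim R/P$ for each minimal prime $P$ of $M$.

(2) By the last sentence, $\sigma_r(M)=\dim M$ forces equidimensionality. For equidimensional $M$, catenarity gives $\dim M_P+\dim R/P=\dim M$. So the equality says exactly that every $M_P$ of depth less than $r$ is Cohen–Macaulay.

(3) Let $Q\in\operatorname{Supp}\widehat M$, $P=Q\cap R$ and $\Phi=\widehat R_Q/P\widehat R_Q$. By (F2), $\dim\Phi+\dim\widehat R/Q=\dim R/P$. If $\Phi$ is Cohen–Macaulay, (F1) therefore gives
$$j(Q)=\operatorname{depth}M_P+\dim R/P.$$
This proves the assertion about $\delta'_r$. If $\operatorname{depth}\widehat M_Q<r$, then $\operatorname{depth}M_P<r$ and $\operatorname{depth}\Phi<r$, so $\Phi$ is Cohen–Macaulay by $(S_r)$. Thus $\sigma_r(\widehat M)\ge\sigma_r(M)$. ∎

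## 3. Associated graded modules of syzygies

For a module $X$ over a Cohen–Macaulay ring, define a function on primes by
$$\tau_X(\mathfrak p)=\min\{\operatorname{depth}X_{\mathfrak p},\operatorname{ht}\mathfrak p\}.$$
Call $F$ MCM if $\tau_F=\operatorname{ht}$; the zero module is allowed. For such $F$, the long exact sequence of local cohomology gives
$$0\to X'\to F\to X\to0\ \text{ exact}\ \Longrightarrow\ \tau_{X'}=\min\{\tau_X+1,\operatorname{ht}\},\tag{3.1}$$
$$0\to X'\to X\to F\to0\ \text{ exact}\ \Longrightarrow\ \tau_{X'}=\tau_X.\tag{3.2}$$

Let $\Lambda[y]=\Lambda[y_1,\dots,y_n]$ be standard graded, and write $W[y]=W\otimes_\Lambda\Lambda[y]$. If $\Lambda$ is Artinian, then $W[y]$ is MCM over the Cohen–Macaulay ring $\Lambda[y]$.

Call a nonnegatively graded $\Lambda[y]$-module $G$ *linear* if its Koszul homology satisfies $H_p(y;G)_k=0$ for all $k>p\ge0$. Linear modules are generated in degree $0$. They include all $W[y]$ and are closed under extensions. For linear $G$ put
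$$\Omega G=\ker(G_0[y]\to G)(1).$$
The Koszul long exact sequence shows that $\Omega G$ is again linear.

Consider the following condition.

> $(\ast)$ $G$ is generated in degree $0$, and for each $i$, multiplication by $y_i$ is injective on $(G/(y_1,\dots,y_{i-1})G)_k$ for all $k\ge1$.

Condition $(\ast)$ implies linearity. Indeed, $H_p(y_1,\dots,y_i;G)_k=0$ for $k>p\ge1$, by induction on $i$ and the exact sequence
$$H_p(y_{<i};G)_k\to H_p(y_{\le i};G)_k\to H_{p-1}(y_{<i};G)_{k-1}\xrightarrow{\ \pm y_i\ }H_{p-1}(y_{<i};G)_k.$$

For the rest of this section, $A$ is a Gorenstein local ring of dimension $n$. For a system of parameters $x_1,\dots,x_n$, put $\mathfrak q_i=(x_1,\dots,x_i)$, $\mathfrak q=\mathfrak q_n$ and $\operatorname{gr}=\operatorname{gr}_{\mathfrak q}$. Then $\operatorname{gr}A=(A/\mathfrak q)[y]$, where $y_i$ is the initial form of $x_i$. Call the system *good* for a module $N$ if
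$$\mathfrak q\cdot\Gamma_{x_i}(N/\mathfrak q_{i-1}N)=0\qquad(1\le i\le n),$$
where $\Gamma_x$ denotes $x$-power torsion. A system that is good for a direct sum is good for each summand.

The next two lemmas are forms of known facts on $p$-standard systems of parameters [Cu, Ka] and $d$-sequences [Hu, HSV]. We include proofs.

**Lemma 3.1.** *Let $N$ be an $A$-module.*

1. *If $n\ge1$, there is a nonzerodivisor $f$ in the maximal ideal such that multiplication by $f$ on $N$ factors through an MCM module.*
2. *There is a system of parameters that is good for $N$.*

*Proof.* (1) The sequence in (F5) splits at every minimal prime of $A$, because $Y$ becomes injective there. So its class in $\operatorname{Ext}^1_A(N,Y)$ is killed by a nonzerodivisor $f$, which we may take to be a nonunit. Then $f\cdot\mathrm{id}_N$ lifts to $C$.

(2) Induct on $n$, the case $n=0$ being empty. Put $x_n=f$, and lift a system $x_1,\dots,x_{n-1}$ of $A/x_nA$ that is good for $N/x_nN$. Fix $i$ and let $L=N/\mathfrak q_{i-1}N$.

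For $j\ge i$, the element $x_j$ is regular on $C/\mathfrak q_{i-1}C$, so $x_n\Gamma_{x_j}(L)=0$. Taking $j=i$ gives $\Gamma_{x_i}(L)\subseteq\Gamma_{x_n}(L)$. Taking $j=n$ gives $\Gamma_{x_n}(L)\cap x_nL=0$. Hence $\Gamma_{x_i}(L)$ embeds in $\Gamma_{x_i}(L/x_nL)$. This module is killed by $\mathfrak q$, by induction if $i<n$ and trivially if $i=n$. ∎

**Lemma 3.2.** *If the system is good for $N$, then $\operatorname{gr}N$ satisfies $(\ast)$.*

*Proof.* We first show, by descending induction on $i$, that
$$v\in\mathfrak qN,\quad x_iv\in\mathfrak q_{i-1}N\quad\Longrightarrow\quad v\in\mathfrak q_{i-1}N.\tag{3.3}$$
Goodness gives $\mathfrak qv\subseteq\mathfrak q_{i-1}N$. So $v\in\mathfrak q_iN$, by induction if $i<n$ and by hypothesis if $i=n$. Write $v\equiv x_iw$ modulo $\mathfrak q_{i-1}N$. Then $x_i^2w\equiv0$, so $x_iw\equiv0$ by goodness.

Next we show
$$\mathfrak q_iN\cap\mathfrak q^{k+1}N=\mathfrak q_i\mathfrak q^kN.\tag{3.4}$$
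This is clear for $k=0$ and for $i=n$. Use induction on $k$ and descending induction on $i$. An element of $\mathfrak q_{i-1}N\cap\mathfrak q^{k+1}N$, with $k\ge1$, can be written as $w+x_iv$ with $w\in\mathfrak q_{i-1}\mathfrak q^kN$ and $v\in\mathfrak q^kN$. By (3.3), $v\in\mathfrak q_{i-1}N\cap\mathfrak q^kN=\mathfrak q_{i-1}\mathfrak q^{k-1}N$. This proves (3.4).

Now let $k\ge1$ and $v\in\mathfrak q^kN$, with $x_iv\in\mathfrak q_{i-1}\mathfrak q^kN+\mathfrak q^{k+2}N$. By (3.4), $x_iv\equiv x_iw$ modulo $\mathfrak q_{i-1}N$ for some $w\in\mathfrak q^{k+1}N$. By (3.3) and (3.4), $v-w\in\mathfrak q_{i-1}\mathfrak q^{k-1}N$. This is $(\ast)$. ∎

**Lemma 3.3.** *Let $0\to N_i\to F_i\to N_{i-1}\to0$ be exact with $F_i$ free, for $1\le i\le s$. Suppose $\operatorname{gr}N_0$ is linear. Then:*

1. *$N_s\cap\mathfrak q^2F_s\subseteq\mathfrak qN_s$.*
2. *There are an $A/\mathfrak q$-module $W$ and an exact sequence*
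$$0\to\Omega^s\operatorname{gr}N_0\to\operatorname{gr}N_s\to W[y]\to0,$$
*in which the submodule has degree $0$ part $(N_s\cap\mathfrak qF_s)/\mathfrak qN_s$.*
3. *$\tau_{\operatorname{gr}N_s}=\min\{\tau_{\operatorname{gr}N_0}+s,\operatorname{ht}\}$ on $\operatorname{Spec}(A/\mathfrak q)[y]$.*

*Proof.* First let $s=1$. Put $V_k=N_1\cap\mathfrak q^kF_1$ and
$$Z=\bigoplus_kV_k/V_{k+1}=\ker(\operatorname{gr}F_1\to\operatorname{gr}N_0),\qquad W=Z_0.$$
The map $\operatorname{gr}F_1=(F_1/\mathfrak qF_1)[y]\to\operatorname{gr}N_0$ factors through $(N_0/\mathfrak qN_0)[y]$. This gives an exact sequence
$$0\to W[y]\to Z\to(\Omega\operatorname{gr}N_0)(-1)\to0.$$
So $Z$ is generated in degrees at most $1$; that is, $V_{k+1}=\mathfrak qV_k+V_{k+2}$ for $k\ge1$. By iteration and Krull's intersection theorem, $V_{k+1}=\mathfrak qV_k$ for $k\ge1$. Hence $V_{k+1}\subseteq\mathfrak q^kN_1$ for all $k\ge0$, which proves (1).

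The natural map $\operatorname{gr}N_1\to Z$ has image $W[y]$. Its kernel in degree $k$ is $V_{k+1}/\mathfrak q^{k+1}N_1=(Z/W[y])_{k+1}$, compatibly with multiplication by the $y_i$. This proves (2) for $s=1$.

It follows that $\operatorname{gr}N_1$ is linear. Moreover, for an exact sequence $0\to G'\to G\to W[y]\to0$ of linear modules, the snake lemma gives $\Omega G\cong\Omega G'$. So (1) and (2) follow for all $s$ by induction. Part (3) follows from (2), (3.1) and (3.2). ∎

## 4. Proof of Theorem 1

For part (1), replace $R$ by $R/\operatorname{Ann}M$. Completion changes neither $\delta_r$ nor the associated graded modules, and every parameter ideal of $\widehat R$ is extended from a parameter ideal of $R$. So assume $R$ is complete. By Lemma 2.1(3), $\delta_r=\sigma_r$ for $M$ and for each $\operatorname{gr}_{\mathfrak a}M$.

**The inequality.** Let $P$ attain the minimum defining $\sigma_r(M)$. Consider the extended Rees algebra $\mathcal S=R[u,\mathfrak au^{-1}]$, the module $\mathcal M=\bigoplus_{k\in\mathbb Z}\mathfrak a^kMu^{-k}$, and the prime $P^*=PR[u^{\pm1}]\cap\mathcal S$. Then $\operatorname{depth}\mathcal M_{P^*}=\operatorname{depth}M_P$.

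The ring $\mathcal S/(P^*,u)=\operatorname{gr}_{\mathfrak a}(R/P)$ has dimension $\dim R/P$. Choose a minimal prime $\mathfrak Q$ of $(P^*,u)$ with $\dim\mathcal S/\mathfrak Q=\dim R/P$. It is homogeneous, and $\operatorname{ht}(\mathfrak Q/P^*)=1$.

Over any local ring $S$ we have $\operatorname{depth}X\le\operatorname{depth}X_{\mathfrak p}+\dim S/\mathfrak p$, by Lemma 2.1(1) with $r$ large. Therefore
$$\operatorname{depth}(\operatorname{gr}_{\mathfrak a}M)_{\mathfrak Q}=\operatorname{depth}\mathcal M_{\mathfrak Q}-1\le\operatorname{depth}M_P<r.$$
Hence $\sigma_r(\operatorname{gr}_{\mathfrak a}M)\le\sigma_r(M)$.

**Equality.** Write $R$ as a quotient of a Gorenstein local ring $A$ of dimension $n=\dim M$. Since $\sigma_r$ is independent of $r$ for $r>n$, it suffices to treat $r\le n+1$.

Put $c_r=n-\sigma_r(M)\ge0$. The definition of $\sigma_r$ gives $\tau_M\ge\min\{r,\operatorname{ht}-c_r\}$ on $\operatorname{Spec}A$. Let $X_r$ be a $c_r$-th syzygy of $M$ over $A$. By (3.1),
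$$\tau_{X_r}\ge\min\{r+c_r,\operatorname{ht}\}.$$
By (F4), $X_r$ is also an $(r+c_r)$-th syzygy of some module $L_r$.

Choose a system of parameters of $A$ that is good for $M\oplus L_1\oplus\dots\oplus L_{n+1}$. Apply Lemmas 3.2 and 3.3(3) to both descriptions of $X_r$:
$$\min\{\tau_{\operatorname{gr}M}+c_r,\operatorname{ht}\}=\tau_{\operatorname{gr}X_r}\ge\min\{r+c_r,\operatorname{ht}\}.$$
So $\tau_{\operatorname{gr}M}\ge\min\{r,\operatorname{ht}-c_r\}$, which gives $\sigma_r(\operatorname{gr}M)\ge n-c_r=\sigma_r(M)$. This proves (1).

**Part (2).** Since $\dim\operatorname{gr}_{\mathfrak q}M=\dim M$, the equivalence of (a) and (b) follows from (1) and Lemma 2.1.

For (c), return to the original ring. Condition (a) says that $\widehat M$ is equidimensional and $(S_r)$. By (F2), $\widehat M$ is equidimensional exactly when $M$ is equidimensional and $R/\operatorname{Ann}M$ is universally catenary. By (F1), $\widehat M$ is $(S_r)$ exactly when $M$ is $(S_r)$ and
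$$\operatorname{depth}M_P+\operatorname{depth}\Phi\ge\min\{r,\dim M_P+\dim\Phi\}$$
for every local ring $\Phi$ of the formal fibre over every $P\in\operatorname{Supp}M$.

Assume $M$ is $(S_r)$. If $\dim M_P\ge r$, the inequality is automatic. Otherwise $M_P$ is Cohen–Macaulay, and the inequality says that the fibre is $(S_{r-\dim M_P})$. ∎

## 5. Blowing up along a formal curve

**Proposition 5.1.** *Let $(T,\mathfrak n)$ be a complete equidimensional local ring of dimension $n+1\ge2$, and let $t\in\mathfrak n$ be a nonzerodivisor. Let $Q$ be a prime with $t\notin Q$ and $\dim T/Q=1$. Suppose $T_Q$ is $(S_s)$, where $s\ge1$.*

*Then there are $a\ge1$ and an $\mathfrak n$-primary ideal $\mathfrak c\ni t^a$ such that $T'=T[\mathfrak c/t^a]\subseteq T[1/t]$ has the following properties.*

1. *$T'/tT'$ satisfies $(S_s)$.*
2. *The map $T[1/t]\to(T/Q)[1/t]$ carries $T'$ onto $T/Q$.*

We will construct a lattice in an associated graded ring of $T_Q$ whose reduction modulo $t$ is $(S_s)$, and then identify that reduction with $T'/tT'$. The following lemma is modelled on reverse lexicographic degeneration [BaS].

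**Lemma 5.2.** *Let $t$ be a nonzerodivisor of a ring $\Lambda$, and let $G$ be a graded $\Lambda[1/t][y]$-module satisfying $(\ast)$. Then there are elements $z_i=t^{w_i}y_i$ with $w_i\ge0$, and a finite graded $\Lambda[z]$-submodule $\mathcal N\subseteq G$, such that $\mathcal N[1/t]=G$ and $\mathcal N$ satisfies $(\ast)$ for $z_1,\dots,z_n$.*

*Proof.* Fix a finite $\Lambda$-submodule $\mathcal N_0\subseteq G_0$ with $\mathcal N_0[1/t]=G_0$. It suffices to find integers $w_i$ such that, for $\mathcal N=\Lambda[z]\mathcal N_0$, all the maps
$$\mathcal N/(z_1,\dots,z_i)\mathcal N\to G/(y_1,\dots,y_i)G\tag{5.1}$$
are injective. Indeed, $(\ast)$ is then inherited from $G$. Adding a constant $w$ to all $w_i$ only rescales degree $k$ by $t^{wk}$, so the $w_i$ can be made nonnegative afterwards.

Induct on $n$, the case $n=0$ being trivial. Choose $w_2,\dots,w_n$ that work for $G/y_1G$, and put $\mathcal H=\Lambda[z_2,\dots,z_n]\mathcal N_0\subseteq G$. The $\Lambda[z_2,\dots,z_n]$-module $\mathcal H\cap y_1G$ has finitely many generators $y_1g_j$. Choose $b\ge0$ with $t^bg_j\in\Lambda[y_1]\mathcal H$ for all $j$. Put $z_1=t^{-b}y_1$ and $\mathcal N=\Lambda[z_1]\mathcal H$.

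Then $y_1g_j=z_1t^bg_j\in z_1\mathcal N$. Since $\mathcal N=\mathcal H+z_1\mathcal N$, we get $\mathcal N\cap y_1G=z_1\mathcal N$. So $\mathcal N/z_1\mathcal N$ is the submodule of $G/y_1G$ chosen by induction, and (5.1) is injective for all $i$. ∎

*Proof of Proposition 5.1.*

**Step 1: the associated graded ring.** Write $T$ as a quotient of a Gorenstein local ring $\widetilde A$ of dimension $n+1$, and lift $t$ to $\widetilde A$. Let $A$ be the localization of $\widetilde A$ at the preimage of $Q$. Then $\dim A=n$, and $O:=T_Q$ is a quotient of $A$.

Since $T$ is equidimensional, $\dim O_{\mathfrak p}=\operatorname{ht}\mathfrak p$ on $\operatorname{Supp}_AO$. By (F4) there are exact sequences
$$0\to N_i\to F_i\to N_{i-1}\to0\qquad(1\le i\le s)$$
with $F_i$ free over $A$ and $N_s=O$. Let $f$ be given by Lemma 3.1(1) for $N_{s-1}$. Choose a system of parameters $x_1,\dots,x_n$ of $A$ that is good for $N_0\oplus O/f^2O$. After multiplying by units, we may assume that the $x_i$ come from $\widetilde A$.

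Put $G=\operatorname{gr}_{\mathfrak q}O$. Lemma 3.3 gives an exact sequence
$$0\to G'\to G\to W[y]\to0,$$
where $G'\cong\Omega^s\operatorname{gr}N_0$ and $G'_0=U/\mathfrak qO$ with $U=O\cap\mathfrak qF_s$.

We claim that the ideal $G'_0$ of $G_0=O/\mathfrak qO$ has square zero. The module $U/\mathfrak qO\cong\operatorname{Tor}_1^A(N_{s-1},A/\mathfrak q)$ is killed by $f$, because $\operatorname{Tor}_1^A(-,A/\mathfrak q)$ vanishes on MCM modules. Thus
$$f^2U^2\subseteq f^2O\cap\mathfrak q^2O\subseteq f^2\mathfrak qO.$$
The second inclusion follows from Lemma 3.3(1), applied to the kernel of $A\to O/f^2O$. Since $f$ is regular on $O\subseteq F_s$, we get $U^2\subseteq\mathfrak qO$, as claimed.

**Step 2: a lattice with $(S_s)$ reduction.** Let $\Lambda$ be the image of $\widetilde A$ in $A/\mathfrak q$. It is a one-dimensional local ring in which $t$ is a nonzerodivisor. Moreover $\Lambda[1/t]=A/\mathfrak q$, and $\Lambda/t\Lambda$ is Artinian.

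Apply Lemma 5.2 to $\operatorname{gr}N_0$, and replace $x_i$ by $t^{w_i}x_i$. This does not change $\mathfrak q$, since $t$ is a unit in $A$. We obtain a linear $\Lambda[y]$-module $\mathcal N$ without $t$-torsion such that $\mathcal N[1/t]=\operatorname{gr}N_0$.

All the modules $\Omega^i\mathcal N$ are linear and have no $t$-torsion, so the sequences defining them stay exact modulo $t$. Put $\mathcal G'=\Omega^s\mathcal N\subseteq G'$. Then $\mathcal G'[1/t]=G'$, and (3.1) over $(\Lambda/t\Lambda)[y]$ gives
$$\tau_{\mathcal G'/t\mathcal G'}\ge\min\{s,\operatorname{ht}\}.$$

Let $\overline T$ be the image of $T$ in $G_0$. Replacing $\mathcal G'$ by the isomorphic module $t^{-k}\mathcal G'$ for large $k$, we may assume that $\overline T\cap G'_0\subseteq\mathcal G'_0$. Define
$$\mathcal G_0=\overline T+\mathcal G'_0,\qquad\mathcal G=\Lambda[y]\mathcal G_0\subseteq G,\qquad\mathcal W=\mathcal G_0/\mathcal G'_0.$$
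Then $\mathcal W$ embeds in $W$. So the composite $\mathcal W[y]\twoheadrightarrow\mathcal G/\mathcal G'\to W[y]$ is injective, and
$$0\to\mathcal G'\to\mathcal G\to\mathcal W[y]\to0$$
is exact. It stays exact modulo $t$, because $\mathcal W$ has no $t$-torsion. By (3.2),
$$\mathcal G/t\mathcal G\ \text{ satisfies }(S_s).\tag{5.2}$$

**Step 3: the blow-up.** Choose $\nu\ge1$ with $Q^\nu O\subseteq\mathfrak q^2O$, and let $x_{n+1},\dots,x_m$ generate $Q^\nu$. Put $J=(x_1,\dots,x_m)T$. Then $\sqrt J=Q$ and $JO=\mathfrak qO$. Since $QT[1/t]$ is maximal, $\operatorname{gr}_J(T[1/t])=G$. The initial forms $y_{n+1},\dots,y_m$, taken in degree $1$, act as zero on $G$.

Lift generators of $\mathcal G'_0$ to elements $\varepsilon_1,\dots,\varepsilon_l\in T[1/t]$, and put $E=T+\sum_jT\varepsilon_j$. By Step 1, $\varepsilon_i\varepsilon_j\in JT[1/t]$. So for all large $a$ we have
$$t^aE\subseteq\mathfrak n,\qquad\varepsilon_i\varepsilon_j\in t^{1-a}J.$$
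For such $a$, the ideal $\mathfrak c=J+t^aE$ is $\mathfrak n$-primary and contains $t^a$, and
$$T'=T[\mathfrak c/t^a]=E\cdot T[J/t^a].$$
Both $J$ and the $\varepsilon_j$ map to zero in the field $(T/Q)[1/t]$. This proves (2).

Regard $T'$ as an algebra over $T[y_1,\dots,y_m]$ through $y_i\mapsto x_i/t^a$. The algebra $T'/tT'$ is generated by the nilpotent classes of the $\varepsilon_j$. So it is finite, with at most one prime over each prime of $T[y_1,\dots,y_m]$. It is therefore $(S_s)$ as a ring if it is $(S_s)$ as a module. By (5.2), it remains to prove that
$$T'/tT'\cong\mathcal G/t\mathcal G\quad\text{as $T[y_1,\dots,y_m]$-modules, for }a\gg0.\tag{5.3}$$

**Step 4: the exceptional divisor.** Let $\mathcal R=\bigoplus_{k\in\mathbb Z}J^kEu^{-k}$, where $J^k=T$ for $k\le0$. It is a finite module over $T[u,y_1,\dots,y_m]$, with $y_i$ acting as $x_iu^{-1}$, and $u$ is regular on it. Put
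$$X=\mathcal R/u\mathcal R=\operatorname{gr}_JE,\qquad X_a=\mathcal R/(u-t^a)\mathcal R.$$
The image of $X$ in $X[1/t]=G$ is $\mathcal G$. The image of $X_a$ in $X_a[1/t]=T[1/t]$ is $E\cdot T[J/t^a]=T'$. Thus
$$X/\Gamma_tX\cong\mathcal G,\qquad X_a/\Gamma_tX_a\cong T'.$$

Choose $b$ with $t^b\Gamma_tX=0$, and take $a>b$. We claim that $t^b\Gamma_tX_a=0$.

Suppose $t^{b+1}v=(u-t^a)w$ in $\mathcal R$, and put $v'=v+t^{a-b-1}w$. Then $t^{b+1}v'=uw$. By the choice of $b$, we have $t^bv'=uw'$ for some $w'$. Since $u$ is regular, $w=tw'$. Therefore
$$t^bv=uw'-t^{a-1}w=(u-t^a)w'.$$
So $0:_{X_a}t^{b+1}=0:_{X_a}t^b$, which proves the claim.

Multiplication by $t^b$ now gives $\mathcal G\cong t^bX$ and $T'\cong t^bX_a$. Since $a>b$,
$$X_a/t^{b+1}X_a=\mathcal R/(u,t^{b+1})\mathcal R=X/t^{b+1}X.$$
Hence
$$T'/tT'\cong t^bX_a/t^{b+1}X_a=t^bX/t^{b+1}X\cong\mathcal G/t\mathcal G,$$
which is (5.3). ∎

*Proof of Theorem 3.* Put $T=\widehat D$. It is equidimensional by (F2).

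We first find $0\ne t\in\mathfrak m$ such that $D[1/t]$ is $(S_r)$. Write $T$ as a quotient of a Gorenstein local ring $\widetilde A$ of the same dimension, and put $\mathcal E^i=\operatorname{Ext}^i_{\widetilde A}(T,\widetilde A)$. By local duality and equidimensionality,
$$\dim T_{\mathfrak P}-\operatorname{depth}T_{\mathfrak P}=\max\{i:\mathcal E^i_{\mathfrak P}\ne0\}$$
for every prime $\mathfrak P$ of $T$. The modules $\mathcal E^i$ have finitely many associated primes in total. Choose $0\neq t\in\mathfrak m$ lying in each of these primes whose contraction to $D$ is nonzero.

Suppose $t\notin\mathfrak p$ and $g:=\operatorname{depth}D_{\mathfrak p}<\min\{r,h\}$, where $h=\operatorname{ht}\mathfrak p$. Let $\mathfrak P$ be minimal over $\mathfrak pT$. Then $T_{\mathfrak P}$ has depth $g$ and dimension $h$, so $\mathfrak P$ contains an associated prime $\mathfrak P'$ of $\mathcal E^{h-g}$. As $t\notin\mathfrak P'$, we have $\mathfrak P'\cap D=0$, and in particular $\mathfrak P'\neq\mathfrak P$. Thus
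$$\operatorname{depth}T_{\mathfrak P'}\le\operatorname{ht}\mathfrak P'-(h-g)<\min\{r-1,\operatorname{ht}\mathfrak P'\}.$$
This contradicts $(S_{r-1})$ for the generic formal fibre. So $D[1/t]$ is $(S_r)$, and $T[1/t]$ is $(S_{r-1})$ by (F1).

Choose $Q\supseteq Q_0$ maximal among the primes not containing $t$. Then $\dim T/Q=1$ and $\dim T\ge2$. Apply Proposition 5.1 with $s=r-1$. The ideal $\mathfrak a=\mathfrak c\cap D$ is $\mathfrak m$-primary, contains $t^a$, and satisfies $\mathfrak aT=\mathfrak c$. Put $D'=D[\mathfrak a/t^a]$, an affine chart of its blow-up.

By flatness, $D'\otimes_DT=T'$. Since $D'/t^kD'$ is killed by $\mathfrak a^k$, it follows that
$$D'/t^kD'\cong T'/t^kT'\qquad(k\ge1).\tag{5.4}$$
So $D'/tD'$ is $(S_{r-1})$, while $D'[1/t]=D[1/t]$ is $(S_r)$. As $t$ is regular, $D'$ is $(S_r)$.

Let $\mathfrak N$ be the preimage of the maximal ideal under $T'\twoheadrightarrow T/Q$. It contains $t$. Put $B=D'_{\mathfrak N\cap D'}$ and $B'=T'_{\mathfrak N}$. Then $B$ is $(S_r)$ and dominates $D$, and $\widehat B\cong\widehat{B'}$ by (5.4).

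The kernel of $T'\to T/Q$ lies in $\mathfrak N$ and does not contain $t$, so the local ring of $T'$ there is $T_Q$. Hence $T_{Q_0}=B'_{Q_1}$ for a prime $Q_1$ of $B'$. Since $T_{Q_0}$ contains the fraction field of $D$, we have $Q_1\cap B=0$. Any prime $Q'$ of $\widehat{B'}$ over $Q_1$ satisfies (2). ∎

## 6. Proofs of Theorems 2 and 4 and Corollary 5

*Proof of Theorem 2.* By (F3) and Lemma 2.1, (i) implies both (ii) and (iii). Clearly (iii) implies (iv).

Assume (ii). For each domain $D=R_{\mathfrak p}/PR_{\mathfrak p}$ we have $\delta_1(D)=\sigma_1(D)=\dim D$, so $\widehat D$ is equidimensional. By (F2), $R$ is universally catenary. Now Lemma 2.1(2) gives (iii).

We prove (iv) ⇒ (i) by induction on $r$. The formal fibres in question are the generic formal fibres of the domains $D=R_{\mathfrak p}/PR_{\mathfrak p}$.

Let $r=1$. Each $D$ is $(S_1)$, so (iv) and Lemma 2.1(2) show that $\widehat D$ is equidimensional and $(S_1)$. Hence $R$ is universally catenary. The generic formal fibre of $D$ is a localization of $\widehat D$, so it is $(S_1)$.

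Let $r\ge2$. By induction, $R$ satisfies $(U_{r-1})$. Suppose that, for some $D$, there is a prime $Q_0$ with $Q_0\cap D=0$ such that $\widehat D_{Q_0}$ is not $(S_r)$. Then $Q_0$ has positive height. Theorem 3 gives an $(S_r)$ local domain $B$, essentially of finite type and birational over $R/P$, together with a flat local map $\widehat D_{Q_0}\to\widehat B_{Q'}$. By (iv) and Lemma 2.1(2), $\widehat B$ is $(S_r)$. By descent, so is $\widehat D_{Q_0}$, a contradiction. ∎

*Proof of Theorem 4.* In both parts, sufficiency follows from (F3) and Lemma 2.1.

For necessity, let $B$ be a local domain with $\delta'_r(B)=\dim B$ for some $r$. Let $Q\subset\widehat B$ be a prime with $Q\cap B=0$. Since $j(Q)\le\dim B$, this prime occurs in the minimum for $\delta'_r$ in Lemma 2.1(1). Hence
$$\dim B\le\operatorname{depth}\widehat B_Q+\dim\widehat B/Q\le\dim\widehat B_Q+\dim\widehat B/Q\le\dim B.$$
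So the generic formal fibre of $B$ is Cohen–Macaulay. Taking $Q$ minimal shows that $\widehat B$ is equidimensional.

For (1), apply this to every $B=R/P$, and use (F2) and (F3).

For (2), suppose that the generic formal fibre of some $D=R_{\mathfrak p}/PR_{\mathfrak p}$ is not Cohen–Macaulay. By Theorem 3 and (F1), there is an $(S_r)$ local domain $B$, essentially of finite type over $R$, whose generic formal fibre is not Cohen–Macaulay. Then $\delta'_r(B)<\dim B$, so $(E'_r)$ fails. ∎

*Proof of Corollary 5.* Kimura's main theorem [Ki] includes the following statement. If $N$ is a module over a quotient of a Cohen–Macaulay ring and $I$ is an ideal, then there is $k_0$ such that
$$\operatorname{depth}(N/I^kN)_Q=\operatorname{depth}(N/I^{k_0}N)_Q$$
for all $k\ge k_0$ and all primes $Q$.

Apply this to $\widehat M$ over $\widehat R$. By Lemma 2.1(1), these depths determine $\delta_r(M/I^kM)$ and $\delta'_r(M/I^kM)$ for every $r$. The graded case follows by localizing at the homogeneous maximal ideal. By local duality over a polynomial ring, this does not change the dimensions of the modules $K^j$. ∎

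## 7. Sharpness

**Example 7.1.** Fix $r\ge1$. Let $S=\mathbb C[[z_0,\dots,z_r]]$, and let $Z$ be the $r$-th syzygy of its residue field. Then $Z$ is torsion-free, has depth $r$, and is locally free on the punctured spectrum. Put $T=(S\ltimes Z)[[t]]$, and let $Q\subset T$ be the extension of the maximal ideal of $S\ltimes Z$.

The ring $T$ has dimension $r+2$, depth $r+1$, and a single associated prime. It fails to be Cohen–Macaulay only at $Q$ and at the maximal ideal. The ring $T_Q$ has dimension $r+1$ and depth $r$.

We use the following case of the main theorem of Charters and Loepp [CL]. If $T\supseteq\mathbb Q$ is complete local and $Q$ is a nonmaximal prime containing every associated prime, then $T=\widehat D$ for a local domain $D$ with $Q\cap D=0$. Take such a $D$.

By (F2), $D$ is universally catenary. By (F1), it is Cohen–Macaulay on the punctured spectrum, and $T_Q$ is the only local ring of a formal fibre that is not Cohen–Macaulay. We draw three conclusions.

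- $D$ satisfies $(U_r)$ but not $(U_{r+1})$. So it is not a quotient of a Cohen–Macaulay ring, yet $(E_1),\dots,(E_r)$ hold over every local ring essentially of finite type over $D$.
- $D$ is $(S_{r+1})$, but $\delta_{r+1}(D)=j(Q)=r+1<\dim D$. So $(E_{r+1})$ fails.
- For $s\le r$, Lemma 2.1 gives $\delta'_s(D)=r+1$, whereas $\delta'_s(\widehat D)=\delta_s(D)=r+2$.

The last point shows that [F, Theorem C] fails when supports are taken over $R$. Its proof uses an isomorphism $N\otimes_R\widehat R\cong N$ for finite $\widehat R$-modules $N$, which does not hold in general. The statement of [F, Theorem A] is unaffected, because $\delta'_r\le\delta_r$.

**Remark 7.2.** We do not claim that $(U_r)$ can be detected by modules over the localizations of $R$ alone. Over a three-dimensional local domain, an $(S_3)$ module with full support is maximal Cohen–Macaulay, and the preprint [O] announces a complete domain with no such module. The blow-ups in Theorem 3 avoid the need for such modules.
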